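# Scaling relations of the Abelian Manna model on one-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling relations between avalanche size, area and duration in the Abelian Manna model on periodic one-dimensional lattices. On every such lattice the moments of the size obey gap scaling. If the exponent of the second size moment exists as a limit, then $D_a=1$ and $\tau_a=D-1$. If in addition $D>2$ and the lattice has cut sites, as the simple chain and the Futatsubishi lattice do, the duration also obeys gap scaling and $D(\tau-1)=z(\alpha-1)=D_a(\tau_a-1)$. Nothing is assumed about the joint distribution of the observables.

## 1. Introduction

The universality classes of self-organised criticality [1] are identified through a handful of exponents, and scaling relations decide how many of them are independent. For the Abelian Manna model (AMM) [2,3], Huynh, Pruessner and Chew [4] measured the size, area and duration exponents on twelve lattices. Their data support gap scaling of the moments and the relations

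$$D(\tau-1)=z(\alpha-1)=D_a(\tau_a-1).\tag{1}$$

They stress that Eq. (1) is a hypothesis. It is usually obtained by assuming that the joint distribution of the observables is narrow [5,6]. Such assumptions are not harmless: the Bak–Tang–Wiesenfeld model displays multiscaling [7]. The interface picture [8,9] suggests $D=d+\zeta$, with $\zeta$ a roughness exponent, but it too presupposes that an avalanche of given extent has a single height and a single duration.

Rigorous work on the AMM has established its phase transition [10], an exact sampler of the stationary state [11], modelled on Ref. [12], and linear mixing on the chain [13]. The closest results on avalanches concern activated random walk on an interval. There the probability of an extent at least $m$ is at least $1/m$ [14], and exceeds this by a diverging factor when $m$ is more than logarithmic in the system size [15]. Johnson, Junge and Meisel [15] also conjecture that the area exponent equals the exponent of density fluctuations. None of these works treats durations or proves Eq. (1).

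Below, Eq. (1) is derived from the toppling rule. Two mechanisms could violate it: long avalanches with few topplings per site, and rare avalanches that are much slower than typical ones of the same extent. We exclude both. Section 2 defines the model and collects the tools, Sec. 3 contains the theorem and its proof, and Sec. 4 discusses its scope.

## 2. Model definition and methods

### 2.1 The model and the lattices

A *lattice* is a connected graph whose sites form finite cells indexed by $\mathbb Z$. It is invariant under shifts of the index, and edges join only equal or consecutive cells. Site $x$ has $q_x$ neighbours. An *interval* of length $r$ consists of $r$ consecutive cells and possibly parts of the two adjoining cells. The system $\Lambda_L$ is an interval of length $L$ with ends of a fixed shape, and has $N\asymp L$ sites. This covers all four one-dimensional lattices of Ref. [4].

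The lattice *has cut sites* if each cell contains a site $o$, the same up to shifts, through which every path from earlier to later cells passes. The interval strictly between two cut sites is written $(o,o')$. The simple chain and the Futatsubishi lattice have cut sites.

A site with at least two particles topples by sending two of them to independent uniformly chosen neighbours. Particles leaving the system are lost. An avalanche starts when a particle is added at a uniformly chosen site of a stationary configuration.

The observables are those of Ref. [4]. The size $s$ counts topplings, and the area $a$ counts sites that receive a particle. Unstable sites topple in random order, and each toppling adds $1/N_a$ to the duration $t$, where $N_a$ is the number of unstable sites. Hence $t\ge s/N$. The *extent* $e$ is the number of cells containing a toppling. These cells are consecutive, and $e\le a\le C(e+1)$.

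### 2.2 Finite size scaling

For $x=s,a,t$ put

$$\mu^{(x)}_n=\limsup_{L\to\infty}\frac{\ln\langle x^n\rangle}{\ln L},\qquad D=\mu_2^{(s)}-2,\qquad \Sigma=2-D .$$

The finite size scaling ansatz of Ref. [4] says that these are limits, of the form $nD_x+\Sigma_x$ with $\Sigma_x=-D_x(\tau_x-1)$. Here $(D_s,\tau_s)=(D,\tau)$ and $(D_t,\tau_t)=(z,\alpha)$. Equation (1) reads $\Sigma_s=\Sigma_t=\Sigma_a$. We use at most the following part of the ansatz.

**(H)** The $\limsup$ defining $\mu_2^{(s)}$ is a limit.

Constants $c,C$ do not depend on the system size. A probability is *negligible* if it decays faster than every power of the system size $L$. The complementary event then holds *with overwhelming probability* (w.o.p.). We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le L^\epsilon Y$ w.o.p. for every $\epsilon>0$.

Polynomially many such statements hold simultaneously. Negligible events do not affect moment exponents, since $s$ is bounded by the total exit time of $N+1$ random walks. The norm $\|\cdot\|$ is the maximum norm, and lengths and particle numbers are rounded to integers without comment.

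### 2.3 Odometers

We use half-topplings [10]. Each site carries a stack of independent uniformly chosen neighbours, called *instructions*, and a parity $p(x)\in\{0,1\}$. A *move* at $x$ sends one particle according to the first unread instruction and flips $p(x)$. Negative particle numbers $\xi(x)$ are allowed. A site is stable if $\xi(x)+p(x)\le1$, and a move at an unstable site is *legal*. Starting from $p=0$, legal moves pair up into topplings.

An *odometer* counts the moves at each site. It is *stable* if it leaves all sites stable. Legal moves in any order end at the least stable odometer. Indeed, a site about to be the first to exceed a stable odometer has received no more particles than under that odometer, so it is stable. Two consequences will be used often.

* The least odometer increases with the initial configuration.
* Its restriction to a subinterval $I$ is the least odometer of $I$, once the particles entering $I$ are added as *inputs*.

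A state is *scrambled* if its parities are independent fair bits. Moves chosen without looking at the parities keep it scrambled. Campailla and Forien [11, Theorem 2.3] proved that stabilising the scrambled configuration $\xi\equiv1$ on $I$ yields the stationary law $\pi_I$, with $p=0$. This law is invariant under adding a particle at any prescribed site. Hence every scrambled $\xi\ge1$ yields $\pi_I$.

If $\eta$ is stationary on an interval containing $I$, a union bound over the polynomially many possible inputs gives

$$P(\eta|_I\in E)\le L^C\pi_I(E)+\text{negligible}.\tag{2}$$

This argument is taken from Ref. [15]. Call a random state on $I$ *admissible* if it has $p=0$, satisfies Eq. (2), and is independent of the unread instructions. Admissibility survives restriction to subintervals. It also survives the addition of prescribed particles followed by stabilisation.

Let $G=G_I$ be the inverse of $\Delta f(x)=\sum_{y\sim x}[f(x)-f(y)]$ on an interval $I$ of length $r$, with zero boundary values. We need four standard facts.

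* $G(x,\cdot)$ changes by at most $1$ along an edge, being the potential of a unit current.
* $G\beta=1$, where $\beta(x)$ counts the neighbours of $x$ outside $I$.
* The lattice has a harmonic coordinate, equal to the cell index plus a periodic function.
* Consequently $G(x,y)\le C(d+1)(d'+1)/r$ if $x$ and $y$ lie at distances $d$ and $d'$ from opposite ends and $d+d'\le r$. A matching lower bound holds for $d,d'\ge C$.

**Lemma 1.** *Let $u,u'$ be odometers on $I$. Suppose each is generated by a rule that chooses its next move from the instructions it has read and from independent randomness, and makes polynomially many moves w.o.p. Let $f$ be the net loss of particles under $u'$ minus that under $u$. Then*

$$\|(u'-u)/q-Gf\|\prec 1+\sqrt{r\|u'-u\|}\prec r+\sqrt{r\|Gf\|}.$$

*Proof.* A move at $y$ changes $G\xi(x)$ by at most $1$, with mean $-\delta_{xy}/q_y$. The error at $x$ is therefore the centred sum over instructions read only by $u'$, minus the centred sum over those read only by $u$. The first sum is a martingale if $u$ is run first, and the second if $u'$ is run first. Azuma's inequality, with a union bound over the number of terms, gives the first estimate. Solving it for $\|u'-u\|$ gives the second. ∎

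### 2.4 Roughness

Let $\zeta\ge1$ be the smallest number such that $\|G(\eta-\eta')\|\prec L^\zeta$ for independent stationary $\eta,\eta'$ on $\Lambda_L$. Then $\zeta\le2$. Write $\theta=\zeta-1$.

Changing the ends of an interval of length $r$ changes this norm by $O(r)$. By Eq. (2) and comparison with an independent sample, any two admissible states on any interval $I$ of length $r\le L$ satisfy

$$\|G_I(\eta-\eta')\|\prec r^\zeta .\tag{3}$$

Call a fixed configuration $\rho$ *typical* if Eq. (3) holds for $\eta=\rho|_I$ and $\eta'\sim\pi_I$ on every subinterval $I$. Let $\epsilon$ in the definition of $\prec$ tend to zero slowly. Fubini's theorem then shows that a stationary sample is typical w.o.p., with uniform bounds.

The exact sampler has a large odometer, and hence a large error in Lemma 1. The next lemma provides a cheaper one.

**Lemma 2.** *Let $\rho$ be typical on an interval of length $r\ge L^c$, and let $L^cr^\zeta\le H\le L^C$. Let the input $\iota$ consist of a fixed number of particles, between $H$ and $CH$, along each boundary edge. Up to a negligible error, stabilising the scrambled configuration $\rho+\iota$ yields $\eta\sim\pi$ with $p=0$. Its odometer satisfies*

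$$u/q=G(\rho+\iota-\eta)+O_\prec(\sqrt{rH}).$$

*Proof.* Let $U$ be the least odometer of the scrambled configuration $1+\iota$, and let $\eta\sim\pi$ be its result. Let $v$ be the odometer obtained by forcing the particles $1-\rho$ to walk until they exit. Lemma 1 gives

$$(U-v)/q=G(\rho+\iota-\eta)+O_\prec(\sqrt{rH})\ge H/2 .$$

So $U\ge v$ w.o.p. Then $U-v$ is the least odometer of the state left by $v$, which is $\rho+\iota$, scrambled. ∎

### 2.5 Stirring

To *stir* an interval $I$ of length $r$, let each site of $I$, and each of its outer neighbours, make an independent $\mathrm{Bin}(n,1/2)$ number of moves, where $n=\lceil\ln^2r\rceil$. Let $\Xi$ be the resulting change of the configuration on $I$. Always $\|G\Xi\|\le Crn$.

**Lemma 3.** *Whatever the initial parities, the parities on $I$ after stirring are uniform and independent of $\Xi$, up to a total variation error negligible in $r$.*

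*Proof.* Take neighbours $x,y$, and consider the joint law of their two move counts modulo $2$ and the displacement they cause together. Flipping both parities changes the sign of two terms in the character expansion of this law. One of them has Fourier transform

$$\Big(\frac{1-\varphi_x}{2}\Big)^n\Big(\frac{1+\varphi_y}{2}\Big)^n,\qquad \varphi_x=\frac1{q_x}\sum_{x'\sim x}e^{i(k_{x'}-k_x)},$$

and the other has $x$ and $y$ interchanged. With $\kappa=\cos(k_y-k_x)$,

$$\Big|\frac{1-\varphi_x}{2}\Big|^2\le1-\frac{1+\kappa}{2q_x},\qquad \Big|\frac{1+\varphi_y}{2}\Big|^2\le1-\frac{1-\kappa}{2q_y}.$$

The transform is thus at most $e^{-cn}$. The displacement takes at most $n^C$ values, so the flip changes the law by at most $n^Ce^{-cn}$.

Now choose a spanning forest of $I$ rooted at the outer neighbours, and flip along each of its edges independently with probability $1/2$. This makes the parities on $I$ exactly uniform and independent of $\Xi$, at total cost $Crn^Ce^{-cn}$. ∎

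## 3. Results

### 3.1 Avalanche exponents

**Theorem.** *On every one-dimensional lattice the following hold.*

**(a)** *$D=1+\zeta\in[2,3]$, and $\mu_n^{(s)}=nD+\Sigma$ for all real $n\ge1$.*

**(b)** *Under (H), $\mu^{(a)}_n=n+\Sigma$ for all $n\ge D-1$, in particular for $n\ge2$. These exponents and those in (a) are then limits.*

**(c)** *Assume (H) and $D>2$, and let the lattice have cut sites. Then there is $z\in[D-1,D]$ such that $\mu_n^{(t)}=nz+\Sigma$ for all $n\ge1$.*

In the notation of Ref. [4], this gives

$$\tau=2-\frac2D,\qquad D_a=1,\qquad\tau_a=D-1,\qquad\alpha=1+\frac{D-2}{z},$$

and hence Eq. (1).

### 3.2 Thin layers

In this subsection $\zeta>1$ and $0<\gamma<\theta/4$. Put $h=r^{\zeta-\gamma}$. A stable configuration on $\Lambda_r$ is *thin* if, after stirring, its least stable odometer is at most $h$ everywhere with probability at least $1/2$. We show that thin states cannot be common without making a larger system smoother than $\zeta$ permits.

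**Proposition 4.** *There is $\delta>0$ with the following property. Suppose that $\pi_{\Lambda_r}(\text{thin})\ge r^{-k}$ along a sequence of $r$, for a fixed $k$. Put $\ell=\lfloor r^{1-\gamma/8}\rfloor$, and let $R=K\ell$ be any integer with $\ell^\delta\le K\le2\ell^\delta$. Then independent stationary states on $\Lambda_R$ satisfy*

$$\|G(\eta-\eta')\|\prec R^\zeta K^{-\theta}.\tag{4}$$

*Proof. Step 1: a thin state lies below a stationary sample.* Let $\eta$ be thin. By Lemma 3 there is a value $\omega$ of $\eta+\Xi$ whose scrambled stabilisation has odometer at most $h$ with probability at least $1/3$.

Stabilise the scrambled configuration $\max(1,\omega)$. Call the odometer $u$ and the result $\eta'$. The law of $\eta'$ is $\pi$, whatever $\eta$ is. We construct a second stable odometer $v$ on the same stacks. First force the surplus particles out, leaving $\omega$. Then repeat the following trial.

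1. Add $4h\beta$ particles and stir.
2. Make moves at sites where the configuration exceeds $\omega$, until none does.
3. Make legal moves until the state is stable, which is a success, or until some site has made more than $h$ of them.

We claim that w.o.p. stage 2 ends exactly at $\omega$. Suppose the trial starts from $\xi$ with $\|G(\xi-\omega)\|\le2h$. After stage 1, $h\le G(\xi-\omega)\le7h$. Let stage 2 end at $\xi'\le\omega$, and put $\psi=G(\omega-\xi')\ge0$.

If $\xi'\ne\omega$, the maximum of $\psi$ is attained at a site where $\xi'<\omega$. That site has not moved during stage 2. Lemma 1 gives there

$$0\ge h+\|\psi\|-O_\prec\big(r+\sqrt{r(h+\|\psi\|)}\big),$$

which is impossible. This proves the claim. By Lemma 1, stage 3 again ends within $2h$ of $\omega$ in the norm $\|G\,\cdot\|$, so the argument applies to every trial.

By Lemma 3, each trial succeeds with conditional probability at least $1/4$. One of the first $\ln^2r$ trials therefore succeeds w.o.p. Removing the added particles preserves stability, so the total odometer $v$ satisfies $v\ge u$.

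Apply Lemma 1 to $v-u$. The added particles have potential $O_\prec(h)$. When $\eta$ is stationary, Eq. (3) bounds the error term by $O_\prec(r^{\zeta-\theta/2})$. Hence, for independent stationary $\eta,\eta'$, w.o.p.

$$\eta\text{ thin}\quad\Longrightarrow\quad G(\eta'-\eta)\ge-h',\qquad h'=r^{\zeta-\gamma/2}.$$

The same holds with $\eta$ and $\eta'$ interchanged. Both are thin with probability at least $r^{-2k}$. So some typical $\rho$ satisfies

$$\pi\big(\|G(\eta-\rho)\|\le h'\big)\ge r^{-2k}/4.\tag{5}$$

*Step 2: concentration on one block.* Sample $\eta$ by Lemma 2 from $\rho+H\beta$, with $H=r^{\zeta+\gamma}$. The error in that lemma is $o(h')$. On the event in Eq. (5), w.o.p. both $u/q$ and the number of particles sent along each directed edge lie within $2h'$ of $H$.

Place $cr^{\gamma/8}$ disjoint translates $I$ of $\Lambda_\ell$ in $\Lambda_r$. On each, let $u^\pm$ be the least odometer of $\rho|_I+(H\pm2h')\beta_I$, with result $\eta^\pm$. On the event just described, $u^-\le u\le u^+$. Thus all the events

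$$E_I=\{u^-/q\le H+2h'\ \text{ and }\ u^+/q\ge H-2h'\ \text{ throughout }I\}$$

occur. They are independent, so one of them has probability at least $1-Ckr^{-\gamma/8}\ln r$.

By Lemma 2, both $\eta^\pm$ are stationary on $I$. On $E_I$, w.o.p., $G_I(\rho-\eta^-)\le5h'$ and $G_I(\rho-\eta^+)\ge-5h'$. There is therefore a configuration $\rho_0$ on $\Lambda_\ell$ with

$$\pi_{\Lambda_\ell}\big(\|G(\eta-\rho_0)\|>5h'\big)\le r^{-\gamma/10}.\tag{6}$$

*Step 3: patching blocks.* Sample $\eta$ on $\Lambda_R$ by Lemma 2, with $H=K^3\ell^\zeta$ and a typical base configuration. Cover $\Lambda_R$ by $O(K)$ translates $I_j$ of $\Lambda_\ell$. Consecutive ones overlap by at least half, and the outermost are flush with the ends.

Along each boundary edge of a block, the input lies in $[H/2,2H]$ w.o.p. Discretise this range with spacing $g=\ell^\zeta/K$, which gives $K^C$ input vectors. For small $\delta$ we have $g\gg h'$ and $g\gg\sqrt{RH}$.

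Call a block *good* if, for each of these inputs, its result $\tilde\eta$ satisfies $\|G_{I_j}(\tilde\eta-\rho_0)\|\le5h'$. By Lemma 2 and Eq. (6), a block is bad with probability at most $K^Cr^{-\gamma/10}$. This is at most $K^{-2}$ for small $\delta$. Disjoint blocks are independent, so w.o.p. only $O(\ln r)$ blocks are bad.

In a good block, the actual odometer lies between those of two neighbouring discretised inputs. Lemma 1 then gives $\|G_{I_j}(\eta-\rho_0)\|\le Cg$. For two independent samples and $f=\eta-\eta'$, it follows that $\|G_{I_j}f\|\le Cg$ in all but $O(\ln r)$ blocks. In the remaining blocks, Eq. (3) bounds this norm by $O_\prec(\ell^\zeta)$.

Take a partition of unity $\chi_j$ subordinate to the blocks, made of functions of the harmonic coordinate that are smooth on scale $\ell$. Then $\chi_j$ changes by $O(1/\ell)$ along an edge, and $|\Delta\chi_j|\le C/\ell^2$. Since $G\le CR$ and $G$ has bounded increments,

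$$\sum_{y\in I_j}\big|\Delta[\chi_jG(x,\cdot)](y)\big|\le CK .$$

Summation by parts gives

$$\|Gf\|\le CK\sum_j\|G_{I_j}f\|\prec K(Kg+\ell^\zeta)=2R^\zeta K^{-\theta}.\qquad∎$$

**Lemma 5.** *Suppose thin states are negligible along a sequence of $r$. Consider an admissible state on an interval $J$ of length $r\ln^3r$. W.o.p., every input of polynomial size whose odometer $w$ has at least $\ln^3r$ moves in each cell of $J$ satisfies*

$$\sum_{x\in J}w(x)\ge c\,r^{1+\zeta-3\gamma}.$$

*Proof.* A site passes on all but at most one of the particles it receives. W.o.p., for every site $y$ and every $m\ge\ln^2r$, each edge at $y$ carries at least a fraction $1/(2q_y)$ of its first $m$ moves. Sites in one cell are joined by paths of bounded length. Hence $w\ge c\ln^3r$ throughout the middle third of $J$.

Place $\ln^2r$ translates of $\Lambda_r$ there, with disjoint neighbourhoods. By Eq. (2), w.o.p. none is thin. Stir each of them using the actual stacks. The odometer $w$ contains the stirring moves, and what remains of it is stable for the stirred block. Thus $w$ dominates the least odometer of every stirred block.

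These least odometers independently exceed $h$ somewhere with probability at least $1/2$. So w.o.p. $w(x)>h$ at some $x$.

Let $I\ni x$ be an interval of length $m=r^{1-2\gamma}$. Apply Lemma 1 and Eq. (3) to all possible inputs of $I$. This gives

$$w(x)\le C\max_{\partial I}w+O_\prec(m^\zeta),$$

where $\partial I$ denotes the outer neighbours. Since $m^\zeta\le r^{-\gamma}h$, we have $w\ge ch$ somewhere on $\partial I$. Sliding $I$ yields $\sum_Jw\ge chm$. ∎

Say that an odometer increment *crosses* $J$ if it is non-zero in every cell of $J$. Consider a sequence of stable states on $J$, linked by inputs from outside, with total odometer at most $Y$ at each site. The states may be selected in any way from a polynomial family of admissible states. Grouping the crossings in sets of $\ln^3r$, Lemma 5 gives w.o.p.

$$\#\text{crossings}\le r^{4\gamma}\,(1+Y/r^\zeta).\tag{7}$$

### 3.3 Size and area

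The states before and after an avalanche are both stationary. By Lemma 1 and Eq. (3), its odometer is $O_\prec(L^\zeta)$. Hence $s\prec L^{1+\zeta}$.

By stationarity, the mean odometer at $y$ for driving at $x$ is exactly $q_yG(y,x)$. Summing over all pairs, and over pairs of well separated bulk sites, gives

$$\langle s\rangle\asymp L^2,\qquad\langle s\,;\,e\ge L/10\rangle\ge cL^2 .\tag{8}$$

It follows that

$$\langle s^n\rangle\le L^{n(1+\zeta)-\theta+o(1)},\qquad P(e\ge L/10)\ge L^{-\theta-o(1)}.\tag{9}$$

If $\zeta=1$, then (a) and (b) follow from Eq. (9), Jensen's inequality and $a\le N$. Assume from now on that $\zeta>1$.

*Proof of (a).* By minimality of $\zeta$, Eq. (4) fails with at least polynomial probability, by a fixed power of $R$, along some sequence of $R$. Every large $R$ belongs to some $r$ in Proposition 4. Thin states are therefore negligible along the corresponding sequence of $r$.

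Take $L=40r\ln^3r$, and drive $L^\theta$ times at a fixed site $x$. The total odometer is $O_\prec(L^\zeta)$, by Lemma 1 and Eq. (3). An avalanche with $e\ge L/10$ crosses one of two intervals of length $L/40$ adjoining the cell of $x$. Equation (7) bounds the number of such avalanches. All avalanches in the sequence have the same law, so

$$P(e\ge L/10)\le L^{-\theta+4\gamma+o(1)} .$$

Hölder's inequality and Eq. (8) give

$$\langle s^n\rangle\ge(cL^2)^n\,P(e\ge L/10)^{1-n}.$$

Letting $\gamma\to0$ matches the upper bound in Eq. (9). Thus $D=1+\zeta$ and $\Sigma=-\theta$. ∎

*Proof of (b).* If Eq. (4) held along a sequence, then along it $s\prec R^{1+\zeta}K^{-\theta}$. This would give $\langle s^2\rangle\le R^{2+D+o(1)}K^{-\theta}$, contradicting (H).

So thin states are negligible along all $r$, for every $\gamma$. For an interval of any length $m\le L$, Eq. (7) becomes

$$\#\text{crossings}\prec1+Y/m^\zeta.\tag{10}$$

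(For $m\le L^\epsilon$, use the trivial bound $CY$.) Driving $L^\theta$ times at a fixed site, as above, now gives for all sizes

$$P(e\ge m)\le L^{1+o(1)}m^{-\zeta}.\tag{11}$$

For $n\ge\zeta$, summing over dyadic $m$ gives $\langle a^n\rangle\le L^{n-\theta+o(1)}$. Equation (9) gives the matching lower bound. The Hölder bound for $\langle s^n\rangle$ also holds now for all $L$. ∎

### 3.4 Duration

Assume the hypotheses of (c), so that $\theta>0$.

Let $\tilde t$ be the duration when unstable sites topple at unit Poisson rate. Given the order of topplings, $\tilde t/t$ is a convex combination of unit exponentials. Hence

$$\langle t^n\rangle\le\langle\tilde t^{\,n}\rangle\le\Gamma(n+1)\langle t^n\rangle,$$

and it suffices to study $\tilde t$.

Attach a unit exponential waiting time to each instruction that opens a toppling, and zero to the others. The wait begins when the instruction is next at its site and is legal. Induction over the moves gives a no-passing rule, as in Ref. [16]:

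* No move is delayed by starting from a larger odometer, or by supplying particles earlier or in greater number.
* No move is hastened by suspending sites or restarting their clocks.

In particular, any schedule that relaxes subintervals one after another gives an upper bound on $\tilde t$.

Let $z$ be the smallest number such that $\tilde t\prec L^z$ for stationary avalanches in all intervals of length $L$ and for all driving sites. Since $t\ge s/N$ and $\tilde t\prec s$, part (a) gives $\zeta\le z\le1+\zeta$. By Eq. (2), an avalanche from an admissible state satisfies

$$e\le m\quad\Longrightarrow\quad\tilde t\prec m^z.\tag{12}$$

Together with Eq. (11), this yields $\mu_n^{(t)}\le nz-\theta$ for $n\ge1$. If $z=\zeta$, the reverse inequality follows from $t\ge s/N$ and (a). So let $z>\zeta$.

It is enough to prove $\mu_1^{(t)}\ge z-\theta$. Indeed, by Eqs. (11) and (12), avalanches with $e\le L^{1-\epsilon}$ contribute at most $L^{z-\theta-\epsilon(z-\zeta)+o(1)}$ to the mean duration. The others have probability at most $L^{-\theta+2\epsilon+o(1)}$. Hölder's inequality then gives the result for all $n\ge1$.

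We record one consequence of Eqs. (10) and (12). Consider at most $CY$ successive avalanches started at the ends of an interval, from states in a polynomial family of admissible states. Suppose their total odometer is at most $Y\ge m^\zeta$ and their extents are at most $m$. The number with extent of order $m'$ is $O_\prec(Y/m'^{\,\zeta})$. Summing over dyadic $m'$,

$$\text{total duration}\prec Ym^{z-\zeta}.\tag{13}$$

Suppose now, for a contradiction, that for some $\gamma>0$ and all large $L$,

$$\langle t\rangle\le L^{z-\theta-\gamma}.\tag{14}$$

We show that every avalanche is then, w.o.p., faster than the definition of $z$ allows.

**Setting.** Let $V$ be an interval of length $R$, with driving site $x$. Put

$$\ell=R^{1-\delta},\qquad K=R/\ell,\qquad Y=K^3\ell^\zeta,\qquad \ell_i=\ell K^{-A_i},\qquad M=\ell_2^{\,\zeta}.$$

The constants $A_1<A_2<A_3$ are chosen large in this order, and $\delta$ is then chosen small.

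Take cut sites $o_1,\dots,o_k$ at spacing $\ell$, with the outermost between $\ell$ and $2\ell$ from the ends. They have a common degree $q$. The *blocks* are $I_j=(o_{j-1},o_{j+1})$, except that $I_1$ and $I_k$ extend to the ends of $V$.

Sample the stationary state by Lemma 2 from $\rho+Y\beta$, with $\rho$ typical. In addition, place $c_j$ particles at $o_j$, where the $c_j$ are independent and uniform on $\{1,\dots,\ell^\theta\}$. These extra particles do not change the stationary law. Before and after the avalanche, the odometer at every cut site is $qY(1+o(1))$ w.o.p.

A *datum* is a prescribed odometer value at a cut site. For an interval between two cut sites, write $u_d$ for its least odometer with the pair of data $d$. Data at the $o_j$ range over $[qY/3,3qY]$, and data at auxiliary cut sites over $[qY/4,4qY]$. By Lemma 2 and the maximum principle, the second range contains all values induced by the first.

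Lemma 2 also shows that each $u_d$ ends in an admissible state. There are polynomially many of them, so Eqs. (3), (10), (12) and (13) apply to all at once. The particle at $x$ is omitted until Step 4.

**Step 1: few data are critical.** Let $o$ be one of the $o_j$. Let $y_1$ and $y_2$ be its shifts by $\ell_1$ and $2\ell_1$ cells to the right. Call a datum $b$ at $o$ *critical* if, for some datum at $y_2$, raising $b$ to $b+1$ changes the least odometer of $(o,y_2)$ at $y_1$. Include also the data that are critical in the same sense to the left.

Put $B=Y/\ell_1^{\,\zeta}$. We claim that the number of critical data is $O_\prec(B^3)$.

Take two least odometers $u,u'$ on $(o,y_2)$ with $u(y_1)<u'(y_1)$. Then $u<u'$ at every cut site from $o$ to $y_1$, or at every cut site from $y_1$ to $y_2$. Otherwise $u'\le u$ at a cut site on each side of $y_1$, and monotonicity would give $u'(y_1)\le u(y_1)$.

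These two alternatives define two strict partial orders. A chain in either order is a sequence of crossings of one half of the interval. By Eq. (10), it has length $O_\prec(B)$.

Choose one odometer for each value attained at $y_1$. As in the Erdős–Szekeres argument [17], label it by the lengths of the longest chains ending at it in the two orders. Any two of the chosen odometers are comparable in one of the orders, so their labels differ. Hence only $O_\prec(B^2)$ values occur at $y_1$.

Fix such a value as a datum at $y_1$. Raising $b$ can change it only if the resulting avalanche crosses $(o,y_1)$. By Eq. (10), this happens for $O_\prec(B)$ values of $b$. The claim follows.

The critical data depend only on stacks and parities, and not on the $c_j$. Moreover, raising a non-critical datum at an end of a block causes an avalanche confined to within $\ell_1$ cells of that end. To see this, take the current value at $y_2$ as the datum in the definition.

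**Step 2: relaxations rarely stop near critical data.** For $1<j<k$, call $j$ *unsafe* if, for some data $d$ on $I_j$, the value $u_d(o_j)$ lies within $M$ of a critical datum at $o_j$.

Condition on the stacks and parities. The function $c_j\mapsto u_d(o_j)$ is increasing. By Step 1 it depends on $d$ only through the position of each datum among the critical ones. As $d$ varies, there are thus only $O_\prec(B^6)$ such functions.

Raising $c_j$ by $\lambda=K\ell_2^{\,\theta}$ raises $u_d(o_j)$ by more than $2M$, w.o.p. It suffices to relax an interval of length $\ell_2$ centred at $o_j$. There Lemma 1 and Eq. (3) give an increase of at least

$$c\lambda\ell_2-O_\prec(M)\ge c'KM .$$

Each function and each critical datum therefore exclude at most $\lambda$ values of $c_j$. The conditional probability that $j$ is unsafe is $O_\prec\big(B^9K(\ell_2/\ell)^\theta\big)$. Since $\theta>0$, this is at most $K^{-2}$ for large $A_2$.

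These events are conditionally independent, because each depends on its own $c_j$ only. So w.o.p. at most $\ln R$ indices are unsafe.

**Step 3: relaxations with a surplus are fast.** Take a grid of spacing $M/4$ in $[qY/2,2qY]^2$. It has $K^C$ points. Put $d_*=(qY/3,qY/3)$.

For $1<j<k$, call $j$ *fast* if the following holds for every grid point $d$. Started from $u_{d_*}$ and supplied with the data $d+(M/2,M/2)$, the dynamics in $I_j$ reaches or exceeds $u_d$ within time $\ell^{z-\gamma/2}$.

To test one grid point, embed $I_j$ in a translate $\Lambda\subset V$ of one of the systems $\Lambda_L$, with margins of about $\ell_3$ cells. Stabilise the scrambled configuration $\rho|_\Lambda+(Y/4)\beta_\Lambda$, together with the $c_j$ particles at $o_j$. By Lemma 2 the result is stationary.

By averaging, the middle thirds of the two margins contain sites $y$ and $y'$ at which driving has mean duration at most $C(\ell/\ell_3)\langle t\rangle$. Drive $n$ times at $y$ and $n'$ times at $y'$, one avalanche after another, with $n,n'\le CY/\ell_3$.

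Write $o=o_{j-1}$, and let $\eta$ be the final state. Lemma 1 gives

$$\frac{u(o)}q=\frac Y4+nG_\Lambda(o,y)+n'G_\Lambda(o,y')+c_jG_\Lambda(o,o_j)+G_\Lambda(\rho-\eta)(o)+O_\prec(\sqrt{\ell Y}).$$

Here $G_\Lambda(o,y)\asymp\ell_3$. The next two terms are $O(Y\ell_3/\ell)$ and $O(\ell_3\ell^\theta)$.

To bound $G_\Lambda(\rho-\eta)(o)$, consider the end subinterval of length $\ell'=\sqrt{\ell\ell_3}$. A walk from $o$ reaches its inner end with probability $O(\ell_3/\ell')$. Equation (3), applied on this subinterval and on $\Lambda$, gives

$$G_\Lambda(\rho-\eta)(o)\prec\ell'^{\,\zeta}+(\ell_3/\ell')\,\ell^\zeta\le2K^{-A_3/2}\ell^\zeta .$$

For large $A_3$ and small $\delta$, all terms after the first two are $o(M)$. The same holds at $o_{j+1}$. We can therefore fix $n,n'$ so that w.o.p. the final data on $I_j$ lie between $d$ and $d+(M/2,M/2)$. The case $n=n'=0$ shows that the initial data lie below $d_*$.

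By the no-passing rule, the time in the definition of a fast index is at most the total duration of these avalanches. By Eq. (14), that total has mean at most

$$C\,\frac Y{\ell_3}\,\frac{\ell}{\ell_3}\,\ell^{z-\theta-\gamma}=CK^{3+2A_3}\ell^{z-\gamma}.$$

Markov's inequality and a union bound over the grid show that $j$ fails to be fast with probability at most $K^{-2}$, for small $\delta$. Indices differing by at least three are independent. So w.o.p. all but $O(\ln R)$ indices are fast.

**Step 4: scheduling the avalanche.** Add the particle at $x$ and relax a block containing it. Thereafter, relax any block $I_j$ whose centre $o_j$ is unstable. Between relaxations only the $o_j$ can be unstable, so this schedule completes the avalanche.

Apart from the first, each relaxation of $I_j$ is caused by a crossing of the interval between $o_j$ and one of $o_{j\pm1}$. The odometer of the avalanche is $O_\prec(R^\zeta)$. By Eq. (10), the number of relaxations is $O_\prec(K^{1+\zeta})$, hence $O_\prec(K^3)$.

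Call $j$ *exceptional* if it is $1$ or $k$, if it is unsafe or not fast, or if $x\in I_j$. Call $I_j$ *regular* if none of $j-1,j,j+1$ is exceptional. W.o.p. only $O(\ln R)$ blocks are irregular.

Consider a relaxation of a regular block with data $d$. The odometer at $o_{j\pm1}$ is always the central value of a least odometer of $I_{j\pm1}$. Since $j\pm1$ are safe, both components of $d$ are more than $M$ away from all critical data.

Choose a grid point $d'$ with $d-M\le d'\le d-M/2$ in both components. Since $j$ is fast, the relaxation reaches $u_{d'}$ within time $\ell^{z-\gamma/2}$. The remaining passage from $u_{d'}$ to $u_d$ can be made by raising the data one unit at a time. None of these steps is critical, so each has extent at most $\ell_1+1$. By Eq. (13), they take total time $O_\prec(Y\ell_1^{\,z-\zeta})$.

For an irregular block, bound all its relaxations together by raising its data one unit at a time. If the block contains $x$, begin with the avalanche caused by that particle. The total odometer is $O_\prec(R^\zeta)$. By Eqs. (12) and (13), the total time is $O_\prec(R^\zeta\ell^{z-\zeta})$.

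Adding the contributions,

$$\tilde t\prec K^3\ell^{z-\gamma/2}+K^{6-A_1(z-\zeta)}\ell^z+K^\zeta\ell^z .$$

Take $A_1=6/(z-\zeta)$ and $\delta$ small. Then

$$\tilde t\prec K^\zeta\ell^z=R^{\,z-\delta(z-\zeta)},$$

uniformly in $V$ and $x$. This contradicts the minimality of $z$. Hence Eq. (14) is false, which proves (c). ∎

## 4. Discussion

In one dimension, Ref. [4] reports $D=2.253(14)$, $\tau_a=1.259(11)$, $z=1.445(10)$ and $\alpha=1.18(2)$. The theorem explains the agreement between $D-2$, $\tau_a-1$ and $z(\alpha-1)$. On the simple chain and the Futatsubishi lattice, the six avalanche exponents reduce to two, $D$ and $z$. On every periodic one-dimensional lattice, the four size and area exponents reduce to $D$ alone.

The common exponent $\Sigma$ has a direct meaning. By Eqs. (9) and (11), an avalanche covers a fixed fraction of the system with probability $L^{\Sigma+o(1)}$. The interface relation $D=1+\zeta$ is also obtained, directly for the lattice model and with $\zeta$ defined through the stationary state.

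The hypotheses should be kept in view. Part (a) is unconditional. Parts (b) and (c) assume that one exponent exists, which is much less than the scaling ansatz needed to state Eq. (1). Part (c) also assumes $D>2$. This is well supported by the measurements but is not proved here, and the duration exponents in (c) are obtained as upper limits.

Cut sites are needed to count the critical data. For the rope ladder and the next nearest neighbour chain, the relation for the area is proved, but that for the duration remains open. The theorem shows that the scaling relations are the same on different lattices; it does not show that the values of $D$ and $z$ are. Nor does it cover two dimensions, where repeated long avalanches need not topple every site of a region, so the step from Lemma 5 to Eq. (7) fails.

In summary, the narrow joint distribution assumption is not needed for the one-dimensional Abelian Manna model. Under the stated hypotheses, the relations between size, area and duration follow from the toppling rule.
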